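\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Correspondences and the nef cone of the square of the modular curve $X_0^*(N)$ with square-free level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $N$ be square-free. We prove that an irreducible correspondence of degrees $(d_1,d_2)$ on $X_0^*(N)$ is either modular or acts on the regular differentials with Hilbert--Schmidt norm at most $\sqrt{\kappa d_1d_2}$, where $\kappa=17$ for $N$ odd and $\kappa=176$ for $N$ even. This determines the nef cone of $X_0^*(N)\times X_0^*(N)$ up to an absolute constant, in terms of finitely many Hecke correspondences. It also gives a two-sided form of Mumford's inequality in all Hecke eigenspaces at once.
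\end{abstract}

\section{Introduction}
In \cite{KeMo}, Kenku and Momose studied the automorphisms of $X_0(N)$ by comparing them with a Hecke correspondence of small degree. Baker and Hasegawa \cite{BH} treated the quotient by the Fricke involution at prime level. In \cite{BG}, Bars and Gonz\'alez determined the automorphism group of $X_0^*(N)=X_0(N)/B(N)$ for all square-free $N$, where $B(N)$ is the group of Atkin--Lehner involutions. In genus greater than $3$, this group is trivial unless $N=366$, $370$ or $645$. For more general modular curves, see \cite{DLM}.

An automorphism of a curve $X$ is a curve of degrees $(1,1)$ on the surface $X\times X$. It is natural to ask whether the scarcity of exceptional automorphisms reflects a property of all the curves on this surface. A curve $C\subset X\times X$ of degrees $(d_1,d_2)$ induces an endomorphism $u_C$ of the space of regular differentials. Its norm $\|u_C\|^2=\tr(u_Cu_C^*)$ satisfies
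$$C^2=2\,(d_1d_2-\|u_C\|^2)\,.$$
If $X$ has genus $g$, then $\|u_C\|^2\leq g\,d_1d_2$, with equality for automorphisms.

Knowing which classes contain irreducible curves determines the nef cone of $X\times X$. This cone is also of diophantine interest, since each of its classes yields an inequality between the heights of two points, as in the work of Mumford \cite{Mum} and Vojta \cite{Voj}. The most studied part of the problem concerns the number
$$\tau(X)=\sup_C\frac{C\cdot\Delta}{d_1+d_2}-1\,,$$
where $\Delta$ is the diagonal and $C$ runs over the irreducible curves. One always has $\tau(X)\geq\sqrt g$. For a very general curve, Kouvidakis \cite{Kou} proved that $\tau(X)\leq g/\lfloor\sqrt g\rfloor$. For such a curve with $g\geq10$, the equality $\tau(X)=\sqrt g$ follows from Nagata's conjecture \cite{CK}, of which a proof has been announced (see \cite{Tev}). Further nef classes can be found in \cite{FM}. The results for very general curves are obtained by degeneration, so they do not apply to a given curve. For $X_0^*(N)$ there is the additional difficulty that the surface has Picard number $g+2$ instead of $3$.

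\vskip 0.2cm
The goal of this article is to solve this problem, up to an absolute constant, for the curves $X_0^*(N)$. The method covers the curves
\begin{equation}\label{curves}
X=X_0(N)/W\,,\quad N\text{ square-free},\quad W\subseteq B(N)\,,\quad w_2\in W\text{ if $N$ is even},
\end{equation}
of genus $g\geq2$. We put $\kappa=17$ if $N$ is odd and $\kappa=176$ if $N$ is even. An irreducible curve in $X\times X$ is called \emph{modular} if it is the closure of the image of the graph of an element of $\PGL_2^+(\Q)$ acting on the upper half-plane. Our main result is the following.

\begin{teo}\label{main}
Let $X$ be as in (\ref{curves}). Every irreducible complex curve $C\subset X\times X$ that is not modular satisfies
$$\|u_C\|^2\leq\kappa\,d_1d_2\,.$$
\end{teo}

Thus the factor $g$ can be replaced by a constant. For degrees $(1,1)$, we recover without any computation that there is no exceptional automorphism when $g>\kappa$. The involution of the genus $5$ curve $X_0^*(645)$ found in \cite{BG} shows that $17$ cannot be replaced by a number smaller than $5$.

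Let $F_1$ and $F_2$ be the classes of the fibres of the two projections. For $t\in\End(\Jac X)\otimes\R$, let $D_t$ be the class of degrees $(0,0)$ inducing $t$. Every real numerical class can be written as $L=aF_1+bF_2+D_t$, and a nef class satisfies $a,b\geq0$ and $ab\geq\|t\|^2$.

\begin{teo}\label{nef}
Let $X$ be as in (\ref{curves}), and assume that $a,b\geq0$ and $ab\geq\kappa\|t\|^2$. Then $L=aF_1+bF_2+D_t$ is nef if, and only if, $L\cdot C\geq0$ for the finitely many modular curves $C$ of degree less than $(g-1)/(\kappa-1)$.
\end{teo}

For $t=-1$, the modular curves are controlled by class numbers, and we obtain the following estimates. Here $\omega(N)$ is the number of primes dividing $N$.

\begin{teo}\label{tau}
\begin{itemize}
\item[\rm(i)] There is an absolute constant $c$ such that, for all square-free $N$ for which $X_0^*(N)$ has genus $g\geq2$,
$$1\leq\frac{\tau(X_0^*(N))}{\sqrt g}\leq\max\left(\sqrt\kappa\,,\ c\,(3/4)^{\omega(N)}\log^2N\right).$$
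In particular, $\sqrt g\leq\tau(X_0^*(N))\leq\sqrt{17g}$ when $N$ is the product of the first $r$ odd primes and $r$ is large.
\item[\rm(ii)] If $X$ is as in (\ref{curves}) and $\tau(X)>\sqrt{\kappa g}$, then $\tau(X)$ is rational and is attained by a modular curve. This happens for $X_0(p)$ for infinitely many primes $p$, along which $\tau(X_0(p))\gg\sqrt g\log\log g$.
\end{itemize}
\end{teo}

These results fall short of the main arithmetic question on the curves $X_0^*(N)$. That is Elkies' conjecture that, for large $N$, their rational points are cusps or CM points (see \cite{Elk,AHS}). We do not prove it, and the height inequality that we obtain in Corollary \ref{heights} has an additive constant that is not explicit. Nor do we determine the nef cone in the range $\|t\|^2\leq ab<\kappa\|t\|^2$.

The paper is organized as follows. Section 2 fixes notation. In Section 3 we intersect a curve $C$ with its translates by the Hecke correspondences at the prime $2$. As in \cite{KeMo,BH,BG}, we use that these correspondences commute with $u_C$, but intersection numbers take the place of gonality. The key point is to bound the multiplicity with which $C$ occurs in its own translates. For this we adapt the argument with which Edixhoven \cite[\S6]{Edi} proved that Hecke-stable curves are modular, and we combine it with a count on the Bruhat--Tits tree. This allows us to work at the prime $2$ for every $C$ and every $N$. Sections 4 and 5 prove Theorem \ref{main} for odd and even levels respectively. Section 6 contains the proofs of Theorems \ref{nef} and \ref{tau} and two applications.

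\section{Notation and general facts}
Let $X$ be as in (\ref{curves}). We use the following notation throughout.
\begin{itemize}
\item[(i)] $\HH$ is the upper half-plane and $G=\PGL_2^+(\Q)\subset\PSL_2(\R)$. The subgroup $\Gamma\subset G$ is generated by $\Gamma_0(N)$ and $W$, and $Y=\Gamma\backslash\HH\subset X$. The commensurator of $\Gamma$ in $\PSL_2(\R)$ is $G$.
\item[(ii)] $J=\Jac X$ and $\Omega=H^0(X_\C,\Omega^1)$, with the Petersson product. For an endomorphism $u$ of $\Omega$, $u^*$ is its adjoint and $\|u\|^2=\tr(uu^*)$.
\item[(iii)] For a divisor $C$ on $X\times X$, we put $d_i=C\cdot F_i$, and $u_C$ is the endomorphism of $\Omega$ induced by $C$. The modular curve attached to $\gamma\in G$ has $d_1=d_2=|\Gamma\backslash\Gamma\gamma\Gamma|$. We call this number its degree.
\item[(iv)] We give length $1$ to the edges of the Bruhat--Tits tree of $\PGL_2(\Q_2)$, which is $3$-regular. The set $\cV$ consists of the vertices of the tree if $N$ is odd, and of the midpoints of its edges if $N$ is even.
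\end{itemize}
We recall the classical formula for the intersection of two correspondences,
\begin{equation}\label{weil}
C\cdot C'=d_1d_2'+d_2d_1'-2\re\tr(u_{C'}u_C^*)\,.
\end{equation}

By the hypothesis on $W$, one has $\Gamma=G\cap(U_2\times U')$. Here $U_2\subset\PGL_2(\Q_2)$ is the stabilizer of a point $o\in\cV$, and $U'$ is a compact open subgroup of $\PGL_2$ of the finite adeles away from $2$. Let $\Lambda$ be the group of elements of $G$ whose component away from $2$ lies in $U'$. By strong approximation, $\Lambda$ acts transitively on $\cV$, and the stabilizer of $o$ is $\Gamma$. Hence $Y=\Lambda\backslash(\HH\times\cV)$. For $n\geq1$, the formula
$$A_n[z,x]=\sum_{x'\in\cV,\ \operatorname{dist}(x,x')=n}[z,x']$$
defines a symmetric correspondence on $X$. We denote its degree by $k_n$. It acts on $\Omega$ as a self-adjoint operator. Counting walks in the tree shows that $A_n=P_n(A_1)$, where
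$$
\begin{array}{c|l|l}
 & N\text{ odd} & N\text{ even}\\ \hline
n=1 & k_1=3\,,\ P_1=b & k_1=4\,,\ P_1=b\\
n=2 & k_2=6\,,\ P_2=b^2-3 & k_2=8\,,\ P_2=b^2-b-4\\
n=3 & & k_3=16\,,\ P_3=b^3-2b^2-5b+4
\end{array}
$$
For $N$ even, these are the relations $A_1^2=A_2+A_1+4$ and $A_1A_2=A_3+A_2+2A_1$.

The abelian variety $J$ is semistable over $\Q$, so all its endomorphisms are defined over $\Q$ (cf. \cite{Rib}). By the Eichler--Shimura congruence, they commute with the Hecke operators $T_\ell$ for $\ell\nmid N$. In particular, for $N$ odd, they commute with $A_1=T_2$. The same holds for $N$ even, as we will see in Lemma \ref{central}.

\section{Preliminary results}
In this section, $C\subset X\times X$ is an irreducible curve that is neither modular nor a fibre. The group $\Gamma^2$ permutes transitively the irreducible analytic components of the preimage of $C$ in $\HH^2$. We fix one of them, $\widetilde C$, and we put
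$$S=\{s\in\Lambda^2\colon s\,\widetilde C=\widetilde C\}\,.$$
Let $S_1,S_2\subset\Lambda$ be the two projections of $S$.

\begin{lema}\label{fixed}
Each group $S_i$ fixes a point $c_i$ of the tree, which is a vertex or the midpoint of an edge.
\end{lema}
\noindent{\bf Proof.} By symmetry, we take $i=1$. Remove from $Y$ a finite set containing the elliptic points, to get an open set $Y^0$ with the following properties. The part $C^0$ of $C$ lying above $Y^0$ is a finite unramified cover of $Y^0$, and its second projection avoids the cusps and the elliptic points. The group $\pi_1(C^0)$ has finite index in $\pi_1(Y^0)$, which surjects onto $\Gamma$. For a suitable base point, the image of $\pi_1(C^0)$ in $\Gamma^2$ stabilizes $\widetilde C$. Hence the first projection $\Gamma'$ of $S\cap\Gamma^2$ has finite index in $\Gamma$.

The Lie algebra of the closure of $S_1$ in $\PSL_2(\R)$ is normalized by the Zariski dense group $\Gamma'$. Thus $S_1$ is either discrete or dense.

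Assume that $S_1$ is dense. Let $Z$ be the set of points of $\HH$ having no open neighbourhood $D$ for which $\widetilde C\cap(D\times\HH)$ is a disjoint union of graphs of holomorphic maps $D\to\HH$. The set $Z$ lies above $Y\setminus Y^0$, so it is closed and discrete. It is also stable under $S_1$, and therefore it is empty. Hence $\widetilde C$ is a connected cover of $\HH$, that is, the graph of a non constant holomorphic map $\phi\colon\HH\to\HH$.

One has $\phi\circ s_1=s_2\circ\phi$ for all $(s_1,s_2)\in S$. So the norm of $d\phi$ for the hyperbolic metric is a continuous $S_1$-invariant function, and thus a positive constant. Comparing curvatures, this constant is $1$. By the Schwarz--Pick lemma, $\phi\in\PSL_2(\R)$. The group $\phi\Gamma'\phi^{-1}$ is a lattice contained in $\Gamma$, so $\phi$ lies in the commensurator $G$. This means that $C$ is modular, a contradiction.

Therefore $S_1$ is discrete. It contains the lattice $\Gamma'$, necessarily with finite index, so the orbit $S_1o$ is finite. The circumcentre of this orbit is the required point. \hfill$\Box$

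\vskip 0.2cm
Let $C_n$ be the effective divisor $A_n\circ C\circ A_n$, and let $\mu_n$ be the multiplicity of $C$ in $C_n$. For a point $c$ of the tree, we put
$$m_n(c)=|\{x\in\cV\colon \operatorname{dist}(o,x)=n\,,\ \operatorname{dist}(c,x)=\operatorname{dist}(c,o)\}|\,.$$
The last condition says that the point of the segment $[o,x]$ closest to $c$ is the middle point of the segment. If this middle point is not a vertex, the condition forces it to be equal to $c$.

\begin{lema}\label{mult}
One has $\mu_n\leq m_n(c_1)\,m_n(c_2)$.
\end{lema}
\noindent{\bf Proof.} For $x=(x_1,x_2)\in\cV^2$, let $\pi_x\colon\HH^2\to Y^2$ be the map $(z_1,z_2)\mapsto([z_1,x_1],[z_2,x_2])$. It is unramified at a general point of $\widetilde C$, because $C$ is not a fibre. Near such a point, the pullback of $C_n$ by $\pi_{(o,o)}$ is the sum of the reduced divisors $\pi_x^*C$, taken over the pairs with $\operatorname{dist}(o,x_1)=\operatorname{dist}(o,x_2)=n$. So $\mu_n$ is the number of these pairs for which $\pi_x(\widetilde C)\subset C$.

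Take such a pair and write $x=\lambda^{-1}(o,o)$ with $\lambda\in\Lambda^2$. Then $\pi_x=\pi_{(o,o)}\circ\lambda$, so $\lambda\widetilde C=\gamma\widetilde C$ for some $\gamma\in\Gamma^2$. The element $s=\lambda^{-1}\gamma$ lies in $S$, and $x=s(o,o)$. By Lemma \ref{fixed}, $\operatorname{dist}(c_i,x_i)=\operatorname{dist}(c_i,o)$ for $i=1,2$. \hfill$\Box$

\vskip 0.2cm
The next proposition is the tool that we apply to both parities of $N$.

\begin{prop}\label{test}
Assume that $u_C$ commutes with $A_1$. Let $\lambda_n\geq0$ be finitely many real numbers, and let $\mu<\rho$ be such that
$$\sum_n\lambda_n\mu_n\leq\mu\,,\qquad \sum_n\lambda_nP_n(b)^2\geq\rho\quad\text{for every eigenvalue $b$ of $A_1$ on $\Omega$}.$$
If $\|u_C\|^2>d_1d_2$, then
$$\|u_C\|^2\leq\frac{\sum_n\lambda_nk_n^2-\mu}{\rho-\mu}\,d_1d_2\,.$$
\end{prop}
\noindent{\bf Proof.} Put $u=u_C$. The divisor $C_n$ has degrees $(k_n^2d_1,k_n^2d_2)$ and induces $A_nuA_n=A_n^2u$. The divisor $C_n-\mu_nC$ is effective and does not contain $C$, so $C\cdot C_n\geq\mu_nC^2$. By (\ref{weil}), this reads
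$$\|A_nu\|^2-k_n^2d_1d_2\leq\mu_n\,(\|u\|^2-d_1d_2)\,.$$
Multiply by $\lambda_n$ and add. Since $A_1$ is self-adjoint, $\sum_n\lambda_n\|A_nu\|^2\geq\rho\|u\|^2$. We get
$$\rho\|u\|^2-\Big(\sum_n\lambda_nk_n^2\Big)d_1d_2\leq\mu\,(\|u\|^2-d_1d_2)\,,$$
which is the statement. \hfill$\Box$

\vskip 0.2cm
Theorem \ref{main} is trivial for fibres and when $\|u_C\|^2\leq d_1d_2$. In the next two sections we exclude these cases, and we put $\delta_i=\operatorname{dist}(o,c_i)\in\frac12\Z$.

\section{Odd levels}
\begin{prop}\label{odd}
If $N$ is odd, then $\|u_C\|^2\leq17\,d_1d_2$.
\end{prop}
\noindent{\bf Proof.} The point $o$ is a vertex. The middle point of a segment of length $1$ starting at $o$ is not a vertex. So $m_1(c_i)=1$ if $\delta_i=1/2$, and $m_1(c_i)=0$ otherwise. For a segment of length $2$ to be counted, its middle point has to be the neighbour of $o$ on $[o,c_i]$. So $m_2(c_i)=0$ if $\delta_i\leq1/2$, and $m_2(c_i)\leq2$ in all cases.

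By Lemma \ref{mult}, either $\mu_1=0$ and $\mu_2\leq4$, or $\mu_1=1$ and $\mu_2=0$. In both cases, $4\mu_1+\mu_2\leq4$. On the other hand,
$$4P_1(b)^2+P_2(b)^2=(b^2-1)^2+8\geq8\,,\qquad 4k_1^2+k_2^2=72\,.$$
Proposition \ref{test} gives the constant $(72-4)/(8-4)=17$. \hfill$\Box$

\section{Even levels}
We first describe the operator $A_1$.

\begin{lema}\label{central}
If $N$ is even, then $A_1$ commutes with $\End(J)$, and its eigenvalues $b$ on $\Omega$ satisfy $|b-1|\leq3$.
\end{lema}
\noindent{\bf Proof.} For a newform $f$ of level dividing $N$, let $\Omega_f\subset\Omega$ be the subspace on which $T_\ell=a_\ell(f)$ for all $\ell\nmid N$. These subspaces span $\Omega$ and are stable under $\End(J)$. It suffices to prove that $A_1$ acts on each of them by a suitable scalar.

Write $W=\langle w_2\rangle\times W'$ with $W'\subset B(N/2)$, and put $X'=X_0(N/2)/W'$. This is the curve obtained by replacing $\cV$ with the set of vertices. The incidence between vertices and edges gives a map $I$ from the differentials of $X'$ to $\Omega$, namely $h(z)\mapsto h(z)+2h(2z)$. It also gives a map $I'$ in the opposite direction. Both maps commute with $T_\ell$ for $\ell\nmid N$, and in the tree one reads
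$$II'=A_1+2\,,\qquad I'I=T_2+3\,.$$
If the level of $f$ is even, then $I'$ vanishes on $\Omega_f$, and $A_1=-2$ on this space. If the level of $f$ is odd, an element of $\Omega_f$ is old at $2$ and invariant under $W$. So it is of the form $Ih$ with $T_2h=a_2(f)h$. Hence $A_1=a_2(f)+1$ on $\Omega_f$, and $|a_2(f)|\leq2\sqrt2<3$. \hfill$\Box$

\begin{prop}\label{even}
If $N$ is even, then $\|u_C\|^2\leq176\,d_1d_2$.
\end{prop}
\noindent{\bf Proof.} Now $o$ is the midpoint of an edge. Arguing as in Proposition \ref{odd}, we obtain
$$
\begin{array}{c|c|c|c|c}
\delta_i & 0 & 1/2 & 1 & \geq3/2\\ \hline
m_1(c_i) & 0&2&1&1\\
m_2(c_i) & 0&0&2&0\\
m_3(c_i) & 0&0&0&\leq4
\end{array}
$$
We distinguish three cases.
\begin{enumerate}
\item Assume $\min(\delta_1,\delta_2)\leq1/2$. Then $\mu_2=\mu_3=0$. With $a=b-1$, one has the identity $(a^2-2)P_2(b)-aP_3(b)=8$. By the Cauchy--Schwarz inequality and Lemma \ref{central},
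$$64\leq(a^4+4)\left(P_2(b)^2+\tfrac14P_3(b)^2\right)\leq85\left(P_2(b)^2+\tfrac14P_3(b)^2\right).$$
Since $k_2^2+k_3^2/4=128$, Proposition \ref{test} gives the constant $128\cdot85/64=170$.

\item Assume $\delta_1,\delta_2\geq1$, not both equal to $1$. Then $\mu_1\leq1$ and $\mu_2=0$. Applying $y^2\geq3y-9/4$ to $y=b^2-b$, we get
\begin{equation}\label{quad}
8P_1(b)^2+P_2(b)^2=(b^2-b)^2+8b+16\geq3b^2+5b+\tfrac{55}4\geq\tfrac{35}3\,.
\end{equation}
Since $8k_1^2+k_2^2=192$, we obtain the constant $(192-8)/(35/3-8)<51$.

\item Assume $\delta_1=\delta_2=1$. Then $8\mu_1+\mu_2+\frac12\mu_3\leq12$. We claim that
$$8P_1(b)^2+P_2(b)^2+\tfrac12P_3(b)^2\geq\tfrac{55}4\,.$$
Outside the interval $[-5/3,0]$, this follows from (\ref{quad}), because $3b^2+5b\geq0$. On this interval $P_3$ is concave, with values $58/27$ and $4$ at the ends. So the left hand side is at least $35/3+\frac12(58/27)^2>55/4$ there. Since $8k_1^2+k_2^2+k_3^2/2=320$, we obtain the constant $(320-12)/(55/4-12)=176$. \hfill$\Box$
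\end{enumerate}
Propositions \ref{odd} and \ref{even} prove Theorem \ref{main}.

\section{The nef cone}
\noindent{\bf Proof of Theorem \ref{nef}.} Let $C$ be an irreducible curve that is not a fibre. By the adjunction and Riemann--Hurwitz formulas,
$$C^2+(2g-2)(d_1+d_2)\geq(2g-2)\max(d_1,d_2)\,.$$
That is, $\|u_C\|^2\leq d_1d_2+(g-1)\min(d_1,d_2)$. Together with Theorem \ref{main}, this shows that
\begin{equation}\label{all}
\|u_C\|^2\leq\kappa\,d_1d_2\quad\text{unless $C$ is modular of degree less than }\frac{g-1}{\kappa-1}\,.
\end{equation}
There are finitely many modular curves of bounded degree, because $\Gamma$ has finitely many subgroups of bounded index and their normalizers are lattices. If $C$ satisfies the inequality in (\ref{all}), then by (\ref{weil})
$$L\cdot C=ad_1+bd_2-2\re\tr(t\,u_C^*)\geq2\sqrt{ab\,d_1d_2}-2\|t\|\sqrt{\kappa\,d_1d_2}\geq0\,.$$
Finally, $L\cdot F_1=b\geq0$ and $L\cdot F_2=a\geq0$. \hfill$\Box$

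\subsection{The invariant $\tau$}
To use Theorem \ref{nef}, we bound the number of fixed points of a modular correspondence. We must include those whose determinant is not prime to $N$.

\begin{lema}\label{fix}
Let $X=X_0^*(N)$ and let $C\neq\Delta$ be a modular curve of degree $d\leq N$. Then, with an absolute implied constant,
$$C\cdot\Delta\ll d\,\log^2N\prod_{p|N}\left(1+\frac{\sqrt p}2\right).$$
\end{lema}
\noindent{\bf Proof.} Let $\mathcal D\neq\Gamma$ be the double coset defining $C$, and put $r=\omega(N)$. Let $R$ be the order of integral matrices with lower left entry divisible by $N$. Represent $\gamma\in\mathcal D$ by a primitive element of $R$, and let $m$ be the product of the primes $p|N$ that divide both diagonal entries. Then $\gamma=w_m\gamma'$ with $\gamma'\in R$. So $\det\gamma=mn$ and $\tr\gamma=ms$ for some integers $n\geq1$ and $s$.

The valuation $\nu=v_p(n)$ is the distance by which $\gamma$ moves the base vertex (for $p\nmid N$) or the base edge (for $p|N$) of the tree of $\PGL_2(\Q_p)$. Hence $n$ depends only on $\mathcal D$. For $\nu>0$, the corresponding sphere has $(p+1)p^{\nu-1}$ or $2p^\nu$ elements respectively. By strong approximation, and because $w_p$ reverses the base edge at $p$, the group $\Gamma$ is transitive on the product of these spheres. Therefore
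$$d\geq2^en\,,\qquad e=\omega(\gcd(n,N))\,.$$

At the unique cusp, the cosets in $\Gamma\backslash\mathcal D$ are represented by maps $z\mapsto\alpha z+\beta$ not in $\Gamma$. Each of them contributes $\min(1,\alpha)$ to $C\cdot\Delta$, so the cusp contributes at most $d$.

At a point of $\HH$ with stabilizer of order $k$, take a disc coordinate $\zeta$, so that $\zeta^k$ is a coordinate on $X$. A coset fixing the image of this point is represented by a rotation $\zeta\mapsto\theta\zeta$ with $\theta^k\neq1$, and it contributes $1$. So the contribution of $Y$ is at most the number of $\Gamma$-conjugacy classes of elliptic elements of $\mathcal D$. The centralizer in $\Gamma$ of an elliptic element is cyclic. Thus each class splits into at least $2^{r-1}$ classes under $\Gamma_0(N)$.

Fix $m$ and $s$. By Eichler's formula for optimal embeddings \cite[Ch. III, \S5]{Vig}, the number of $\Gamma_0(N)$-classes with determinant $mn$ and trace $ms$ is at most
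$$2\sum_{\cO\supseteq\Z[\gamma]}h(\cO)\prod_{p|N}e_p(\cO)\,.$$
The local factors satisfy $e_p(\cO)\leq2$, and $e_p(\cO)=1$ if $\cO$ is maximal and ramified at $p$. The latter holds for $p|m$ with $p\nmid n$, since the characteristic polynomial of $\gamma$ is then Eisenstein at $p$. The bound $h(D)\ll|D|^{1/2}\log|D|$ gives $\sum_\cO h(\cO)\ll\sqrt{mn}\log^2N$. For each $m$, there are at most $1+4\sqrt{n/m}\leq5\sqrt n$ values of $s$. So the contribution of $Y$ is
$$\ll2^en\log^2N\sum_{m|N}2^{-\omega(m)}\sqrt m\,,$$
and the lemma follows. \hfill$\Box$

\vskip 0.2cm
\noindent{\bf Proof of Theorem \ref{tau}.} One has $\Delta\equiv F_1+F_2+D_1$. So the class $\tau(X)(F_1+F_2)-D_1$ is nef, and the non negativity of its square gives $\tau(X)\geq\sqrt g$. If $\|u_C\|^2\leq\kappa d_1d_2$, then
$$C\cdot\Delta-(d_1+d_2)=-2\re\tr u_C\leq2\sqrt{g\,\kappa\,d_1d_2}\leq\sqrt{\kappa g}\,(d_1+d_2)\,.$$
By (\ref{all}), either $\tau(X)\leq\sqrt{\kappa g}$ or the supremum is attained by a modular curve $C\neq\Delta$ of degree less than $g$.

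For $X_0^*(N)$, the Riemann--Hurwitz formula and the above bound for class numbers give
$$g=\frac1{12}\prod_{p|N}\frac{p+1}2+O(N^{1/2+\varepsilon})\quad\text{and}\quad g\leq N\,.$$
In particular, $g\gg\prod_{p|N}(p+1)/2$. The quotient of $1+\sqrt p/2$ by $\sqrt{(p+1)/2}$ tends to $1/\sqrt2<3/4$. Hence
$$\prod_{p|N}\left(1+\frac{\sqrt p}2\right)\ll(3/4)^{\omega(N)}\sqrt g\,,$$
and Lemma \ref{fix} proves the inequality in (i). For the product of the first $r$ odd primes, $\log N\ll r\log r$, which gives the last assertion of (i).

It remains to prove the second assertion of (ii). For a prime $p\equiv3\pmod4$, the involution $w_p$ has at least $h(-p)$ fixed points, so $\tau(X_0(p))\geq h(-p)/2-1$. By \cite{BCE}, one has $h(-p)\gg\sqrt p\log\log p$ for infinitely many such primes, while $g\sim p/12$. \hfill$\Box$

\subsection{Two applications}
The first application is a bound on abelian relations that does not depend on the level.

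\begin{cor}\label{web}
Let $X$ be as in (\ref{curves}), and let $\phi_1,\dots,\phi_d$ be non constant morphisms from a smooth projective curve to $X$. Assume that the image of $(\phi_i,\phi_j)$ is not modular for any $i\neq j$. Then
$$\dim\{\eta\in\Omega\colon\phi_1^*\eta+\cdots+\phi_d^*\eta=0\}\leq\kappa\,(d-1)^2\,.$$
\end{cor}
\noindent{\bf Proof.} Put $e_i=\deg\phi_i$, and let $\eta_1,\dots,\eta_n$ be an orthonormal basis of this space. By Theorem \ref{main}, $\|\phi_{j*}\phi_i^*\|^2\leq\kappa e_ie_j$ for $i\neq j$. Therefore
$$0=\sum_k\Big\|\sum_i\phi_i^*\eta_k\Big\|^2\geq n\sum_ie_i-\sqrt{n\kappa}\sum_{i\neq j}\sqrt{e_ie_j}\geq\big(n-(d-1)\sqrt{n\kappa}\big)\sum_ie_i\,.$$
\hfill$\Box$

\vskip 0.2cm
For the second application, let $X=X_0^*(N)$. In this case $\End(J)\otimes\R=\R^g$, with one factor for each eigenform $f$ (cf. \cite[\S2]{BH}). Let $\xi$ be the canonical class divided by $2g-2$. For $x\in X(\overline\Q)$, let $x_f$ be the $f$-component of $x-\xi$ in $J(\overline\Q)\otimes\R$. Let $\langle\ ,\ \rangle$ be the N\'eron--Tate pairing, and put $\hat h(x)=\sum_f\langle x_f,x_f\rangle$.

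Mumford's inequality \cite{Mum} bounds $\sum_f\langle x_f,y_f\rangle$ from above only. We can bound all the terms at once, in absolute value.

\begin{cor}\label{heights}
Let $X=X_0^*(N)$ and $\lambda>\sqrt\kappa$. There is a constant $c(N,\lambda)$ such that
$$\Big(\sum_f\langle x_f,y_f\rangle^2\Big)^{1/2}\leq\frac{\lambda}{2g}\big(\hat h(x)+\hat h(y)\big)+c(N,\lambda)$$
for all non cuspidal points $x,y\in X(\overline\Q)$ whose elliptic curves are not isogenous.
\end{cor}
\noindent{\bf Proof.} Fix $\lambda'$ with $\sqrt\kappa<\lambda'<\lambda$, and let $t\in\R^g$ have norm $1$. The function
$$H_t(x,y)=\frac{\lambda'}{2g}\big(\hat h(x)+\hat h(y)\big)-\sum_ft_f\langle x_f,y_f\rangle$$
is a Weil height for a real divisor in the class $L=\lambda'(F_1+F_2)+D_t$. This class is big, because $L^2>0$ and $L\cdot(F_1+F_2)>0$. So $H_t$ is bounded below outside finitely many irreducible curves. On those that are not modular, $L$ has positive degree by Theorem \ref{main}, and $H_t$ is again bounded below. The pair $(x,y)$ lies on no modular curve. Hence $H_t(x,y)\geq-c_t$ for some constant $c_t$.

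To conclude, apply this to a finite set of unit vectors $t$ such that $\max_t\sum_ft_fv_f\geq(\lambda'/\lambda)\|v\|$ for all $v\in\R^g$. \hfill$\Box$

\begin{rem}
By the quasi-equivalence of heights on a curve, $\langle x_f,x_f\rangle\sim\hat h(x)/g$ as $\hat h(x)\to\infty$. Consider two non isogenous points of the same large height, for instance two Galois conjugates. Corollary \ref{heights} says that the squared cosines of the $g$ angles between $x_f$ and $y_f$ add up to at most $\kappa+o(1)$, whatever the level is.
\end{rem}

\end{document}
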